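\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\newcommand{\wk}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Spheroidal eigenvalues at large complex frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, along any nonreal ray in the frequency plane, every eigenvalue of the spin-weighted spheroidal equation has either prolate or oblate asymptotics, and we determine exactly which asymptotics occur. As a consequence, we prove that the anomalous eigenvalues found numerically by Vickers and Cook exist if and only if $1<|m|<2|s|-1$. We count them and show that they differ from algebraic functions by explicit oscillating terms.
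\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spheroidal eigenvalues and their two regimes}

In 1973, Teukolsky~\cite{Teukolsky} separated variables in the equations for fields of spin weight~$s$ on a rotating black hole. The angular equation is the eigenvalue problem $H(c)S=AS$ for bounded functions on $(-1,1)$, where
\begin{equation}
\label{eqn:operator}
H(c)=-\frac{d}{dx}(1-x^2)\frac{d}{dx}+\frac{(m+sx)^2}{1-x^2}-s-c^2x^2+2csx.
\end{equation}
Here $s,m\in\frac12\mathbb{Z}$ with $m-s\in\mathbb{Z}$, and $c$ is the frequency multiplied by the rotation parameter. For $c=0$ the eigenvalues are $\ell(\ell+1)-s(s+1)$, where $\ell=\ell_0,\ell_0+1,\dots$ and $\ell_0=\max(|m|,|s|)$. When $c$ moves along a ray from the origin, the eigenvalues, repeated according to algebraic multiplicity, can be enumerated by continuous functions $A_\ell(c)$. We call these functions the \emph{branches}. If eigenvalues collide, the enumeration is not unique, and our results hold for every choice.

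\begin{definition}
Let $c\to\infty$ along a nonreal ray, and let $k=\sqrt{-c^2}$ with $\Re k>0$. A branch has \emph{prolate type} with \emph{index} $n\in\mathbb{Z}_{\geq0}$ if
\[
A=(2n+1)k+O(1).
\]
It has \emph{oblate type} with \emph{parameter} $q$ if
\[
A=-c^2+2qc+O(1).
\]
\end{definition}

For real $c$ the operator is self-adjoint and all branches have the second form. Their expansions were worked out by Breuer, Ryan, and Waller~\cite{BRW} and by Casals and Ottewill~\cite{CO}. For $s=0$ and imaginary~$c$, the operator is again self-adjoint and all branches have the first form. In the remaining cases, a formal expansion does not tell us whether there is an eigenvalue nearby, nor whether a branch can behave in some third way. For $s=0$, the numerical and formal work in~\cite{Oguchi,HG,BOGK} indicates that each branch selects one of the two types, depending on the ray.

\subsection{Anomalous eigenvalues}

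The imaginary axis is of particular interest because it governs highly damped oscillations of black holes~\cite{KN}. The formal arguments and computations of Berti, Cardoso, and Casals~\cite{BCC} and of Hod~\cite{Hod} led to the prediction that $A_\ell$ has prolate type with index $\ell-\ell_0$ there, for every spin.

In 2022, Vickers and Cook~\cite{VC} found numerically that this prediction fails. For some values of $s$ and $m$, a few branches grow quadratically along the imaginary axis. They called these branches \emph{anomalous}, fitted expansions to both classes of branches, and asked when the anomalous ones appear. The conditions that they obtained from their data are necessary but not sufficient.

\subsection{The main theorem}

Consider the following lists, in which $j$ runs over $\mathbb{Z}_{\geq0}$ and repetitions are counted:
\begin{align*}
Q_+&=\{1+|m+s|+s+2j\}\sqcup\{1+|m-s|-s+2j\},\\
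Q_-&=\{-1-|m+s|+s-2j\}\sqcup\{-1-|m-s|-s-2j\}.
\end{align*}

\begin{theorem}
\label{thm:main}
Let $c\to\infty$ along a nonreal ray. Then
\begin{enumerate}
\item Every branch has prolate or oblate type.
\item For each $n\geq0$, exactly one branch has prolate type with index~$n$.
\item The parameters of the branches of oblate type, counted with repetitions, form the list $Q_+$ if $\Re c>0$ and the list $Q_-$ if $\Re c<0$. If $\Re c=0$, they are the negative members of $Q_+$ together with the positive members of~$Q_-$.
\end{enumerate}
\end{theorem}

We know of no earlier proof of the first statement outside the self-adjoint cases, even for $s=0$.

\subsection{The imaginary axis}

By Theorem~\ref{thm:main}, the anomalous branches are the branches of oblate type on the imaginary axis. Put
\[
p=\min(|m|,2|s|-|m|),\qquad q_j=p-1-2j,\qquad N=\#\{j\in\mathbb{Z}_{\geq0}:q_j>0\}.
\]

\begin{theorem}
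\label{thm:count}
On either half of the imaginary axis there are exactly $N$ anomalous branches. In particular, anomalous branches exist if and only if
\[
1<|m|<2|s|-1.
\]
For all sufficiently large $\ell$, the branch $A_\ell$ has prolate type with index $\ell-\ell_0-N$. For all sufficiently large imaginary $c$, every eigenvalue of $H(c)$ is simple.
\end{theorem}

Thus scalar, Dirac, and electromagnetic fields have no anomalous branches. Gravitational perturbations have one for each of $m=\pm2$ and none for other~$m$. The shift of the index was observed numerically in~\cite{VC}.

Our last result describes the anomalous branches more precisely. By the symmetries of~\eqref{eqn:operator}, it suffices to take $s\geq0\geq m$ and $c=i\lambda$ with $\lambda>0$. Put $d=s-1+\min(s,|m|)$.

\begin{theorem}
\label{thm:algebraic}
Suppose $q_j>0$. There is an algebraic function, given for large $c$ by a convergent Laurent series
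\[
\widehat{A}_j(c)=-c^2+2q_jc-\tfrac12(q_j^2-m^2+2s+1)+O(c^{-1}),
\]
such that the anomalous branch with parameter $q_j$ satisfies
\[
A-\widehat{A}_j(i\lambda)=-\frac{ie^{-i\pi(\ell_0+j)}\,(d-j)!}{j!\,(j+|m+s|)!\,(j+\ell_0-s)!}\;\frac{e^{4i\lambda}}{(4\lambda)^{2q_j-1}}\,(1+o(1)).
\]
\end{theorem}

In particular, an anomalous branch has no complete asymptotic expansion in powers of~$c$.

Our results do not say which $N$ values of $\ell$ label the anomalous branches, or which type a given $\ell$ has on an oblique ray. This depends on the positions of the level crossings at finite~$c$, which we do not locate.

\subsection{Cross ratios of solutions}

The equation has four distinguished solutions: one at each endpoint of the interval, and two that decay at infinity. The eigenvalue condition says that their cross ratio equals~1. We evaluate this cross ratio by computing one Wronskian along each side of a quadrilateral. This technique is used by Gaiotto, Moore, and Neitzke~\cite{GMN} and by Allegretti~\cite[Section~7.2]{Allegretti} to express the coordinates of Fock and Goncharov~\cite{FG} through periods. We need estimates that remain valid when turning points collide with each other or with the poles, and we prove these directly.

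The Gamma factors that appear near the poles go back to Slepian~\cite{Slepian} for $s=0$. Related connection formulas were obtained from conformal field theory in~\cite{BIPT}.

\subsection{Organization}

Section~\ref{sec:background} puts the equation in normal form and collects facts about periods and WKB approximation. In Section~\ref{sec:framing}, we define the cross ratio and prove some exact identities. Section~\ref{sec:asymptotics} contains the asymptotic calculations. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Background on the spheroidal equation}
\label{sec:background}

\subsection{The normal form}

We take $H(0)$ to be the self-adjoint operator on $L^2(-1,1)$ whose eigenfunctions are the spin-weighted spherical harmonics. Then $H(c)$ is a bounded perturbation of $H(0)$, so its spectrum lies within distance $|c|^2+2|cs|$ of the spectrum of $H(0)$. For $c$ in a compact set and large~$\ell$, the disks in question are disjoint, and each contains one eigenvalue. The remaining finitely many eigenvalues can be enumerated continuously along a ray~\cite[II.5.2, IV.3.5]{Kato}. Hence branches exist, and
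\begin{equation}
\label{eqn:largel}
A_\ell(c)=\ell(\ell+1)+O(1)\quad\text{as $\ell\to\infty$ with $c$ fixed.}
\end{equation}

Define $E$, $q$, and $w$ by
\[
E=A+s+\tfrac12(1+s^2-m^2),\qquad E=-c^2+2cq=k^2w.
\]
Thus $q=c(1-w)/2$. The values of $E$ are unchanged by the substitutions $(s,x)\mapsto(-s,-x)$ and $(m,c,x)\mapsto(-m,-c,-x)$, and they are conjugated when $c$ is. Our theorems are compatible with these symmetries. We therefore fix from now on a ray
\[
c=\lambda\varpi,\qquad \varpi=e^{i\varphi},\qquad 0<\varphi\leq\pi/2,\qquad k=-ic,
\]
and let $\lambda\to+\infty$. Constants may depend on $s$, $m$, and~$\varphi$. Powers take their principal values.

For $\sigma=\pm1$, put $\mu_\sigma=|m+\sigma s|/2$, so that $2\mu_\sigma\in\mathbb{Z}$ and $\mu_++\mu_-=\ell_0$. The function $u=\sqrt{1-x^2}\,S$ satisfies
\begin{equation}
\label{eqn:normal}
u''=\left[c^2+\sum_{\sigma=\pm1}\left(\frac{c(\sigma q-s)}{x-\sigma}+\frac{\mu_\sigma^2-\frac14}{(x-\sigma)^2}\right)\right]u.
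\end{equation}
Without its double poles, the bracket equals
\begin{equation}
\label{eqn:V}
c^2V+\frac{2csx}{1-x^2},\qquad\text{where}\quad V=\frac{w-x^2}{1-x^2}.
\end{equation}

\begin{definition}
Let $\Sigma=\{t-r\bar\varpi^2:0\leq t\leq1,\ r\geq0\}$, a convex subset of the closed upper half plane. A family of parameters $(\lambda,w)$ is \emph{admissible} if $\dist(w,\Sigma)=O(1/\lambda)$.
\end{definition}

\begin{lemma}
\label{lem:range}
Every eigenvalue satisfies $\dist(w,\Sigma)\leq2|s|/\lambda$ and $\Re(E/k)>0$.
\end{lemma}

\begin{proof}
If $S$ is a normalized eigenfunction, then
\begin{equation}
\label{eqn:energy}
E=E_0+k^2\int x^2|S|^2\,dx+2iks\int x|S|^2\,dx,
\end{equation}
where $E_0=(H(0)S,S)+s+\frac12(1+s^2-m^2)\geq\ell_0(\ell_0+1)+\frac12(1-m^2-s^2)>0$. Divide by $k^2$ for the first claim and by $k$ for the second.
\end{proof}

\subsection{Periods}

For $\Im w>0$, define
\[
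P_1(w)=w\int_0^1\sqrt{\frac{1-t^2}{1-wt^2}}\,dt,\qquad P_2(w)=\int_0^1\sqrt{\frac{w-t^2}{1-t^2}}\,dt,\qquad P_0=P_2-P_1.
\]
We continue these functions to the plane slit vertically downward from $0$ and~$1$. Writing $K(w)=\int_0^1((1-t^2)(1-wt^2))^{-1/2}dt$, we have the classical formulas
\begin{equation}
\label{eqn:derivatives}
2P_1'=K(w),\qquad 2P_2'=\int_0^1\frac{dt}{\sqrt{(w-t^2)(1-t^2)}},\qquad 2P_0'=-iK(1-w).
\end{equation}
The function $P_1$ is regular at $0$, with $P_1\sim\pi w/4$. The function $P_0$ is regular at~$1$, with $P_0\sim i\pi(1-w)/4$. Moreover $P_1(1)=P_2(1)=1$ and $P_0(0)=P_2(0)=i$.

\begin{lemma}\mbox{}
\label{lem:periods}
\begin{enumerate}
\item There is a constant $C$ such that, on the closed upper half plane,
\[
C|P_1|\geq\frac{|w|}{\sqrt{1+|w|}},\qquad C|P_0|\geq\frac{|1-w|}{\sqrt{1+|w|}},\qquad C|P_2|\geq1.
\]
\item Let $\varphi<\pi/2$. Then $\Re(\varpi P_0)\to\infty$ as $w\to\infty$ in~$\Sigma$. The equations
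\begin{equation}
\label{eqn:junction}
\Re(\varpi P_1)=\Re(\varpi P_2)=0
\end{equation}
have at most one solution $w_*\in\Sigma$. At such a solution, neither $w_*$ nor $P_2'/P_1'$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrands defining $P_1$ and $P_2$ lie in the first quadrant, so each integral has modulus at least $2^{-1/2}$ times the integral of the modulus. By~\eqref{eqn:derivatives}, we also have $P_0(w)=i\overline{P_1(1-\bar w)}$. This proves part~1.

As $w\to\infty$ in $\Sigma$, we have $K(1-w)\sim(\log w)/(2\sqrt w)$, and hence $\varpi P_0\sim\frac12|w|^{1/2}\log|w|$. The real points of $\Sigma$ form the interval $[0,1]$. They do not solve~\eqref{eqn:junction}, because $P_2(0)=i$ and $P_1>0$ on $(0,1]$.

On $\Sigma\setminus\{0,1\}$, the formulas~\eqref{eqn:derivatives} place $P_1'$ in the cone $\{\Re>0,\ \Im\geq0\}$ and $P_2'$ in the cone $\{\Re\geq0,\ \Im<0\}$. Their values at a point, and their averages over a segment, are therefore linearly independent over~$\mathbb{R}$. Over a segment joining two solutions of~\eqref{eqn:junction}, the averages would be dependent.
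\end{proof}

\subsection{WKB approximation}

We use the following form of the Liouville--Green theorem.

\begin{theorem}[\cite{Olver}, Chapter~6, Theorem~11.1]
\label{thm:LG}
Let $f$ and $g$ be holomorphic near $[y_0,\infty)$, with $f(y)\notin(-\infty,0]$ on this interval. Put
\[
\mathcal{V}(y)=\int_y^\infty\left|f^{-1/4}(f^{-1/4})''-gf^{-1/2}\right|,
\]
and suppose $\mathcal{V}(y_0)\leq1$. Then $v''=(f+g)v$ has a solution $f^{-1/4}\exp(-\int_{y_0}^yf^{1/2})(1+\eta)$ with $|\eta|+|f^{-1/2}\eta'|\leq C\mathcal{V}(y)$, where $C$ is an absolute constant.
\end{theorem}

\section{Distinguished solutions}
\label{sec:framing}

\subsection{The cross ratio}

We regard solutions of~\eqref{eqn:normal} as functions on the plane slit along $(-\infty,-1]$ and $[1,\infty)$, and we write $\wk{u}{v}=uv'-u'v$. For $\sigma,\tau=\pm1$, there are unique solutions with
\[
u_\sigma\sim(1-\sigma x)^{1/2+\mu_\sigma}\quad(x\to\sigma),\qquad
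\psi_\tau\sim e^{\tau cx}(-\tau\varpi x)^{-\tau s}\quad(x\to-\tau\bar\varpi\cdot\infty).
\]
The second relation remains valid under analytic continuation near infinity for $|\arg(-\tau\varpi x)|<3\pi/2$, and it may be differentiated~\cite[Chapter~7, Section~2]{Olver}. All four solutions are entire in $q$ and continuous in~$\lambda$.

The eigenvalues are the zeros of $\wk{u_+}{u_-}$. As usual, the order of a zero is the algebraic multiplicity, the Jordan chain being formed by derivatives of $u_+/\sqrt{1-x^2}$ with respect to~$A$.

\begin{definition}
We put
\[
F_+=\wk{\psi_+}{u_+}\wk{\psi_-}{u_-},\qquad F_-=\wk{\psi_+}{u_-}\wk{\psi_-}{u_+},\qquad Y=-\frac{e^{i\pi m}}{2c}\wk{\psi_+}{\psi_-}.
\]
The \emph{cross ratio} is $X=F_+/F_-$.
\end{definition}

The Pl\"ucker relation reads
\begin{equation}
\label{eqn:plucker}
F_+-F_-=\wk{\psi_+}{\psi_-}\wk{u_+}{u_-}.
\end{equation}
Thus $F_+=F_-$ at every eigenvalue. Where $Y\neq0$, the converse holds, with multiplicities.

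\begin{lemma}
\label{lem:nonzero}
If $\lambda$ is large and $\Re(E/k)\geq1/2$, then $Y\neq0$.
\end{lemma}

\begin{proof}
If $Y=0$, there is a nonzero solution $S$ decaying exponentially at both ends of the line $x=\bar\varpi y$, $y\in\mathbb{R}$. On this line,
\[
-\partial_y(\varpi^2-y^2)\partial_yS+(-\lambda^2y^2+2\lambda sy+O(1))S=ES.
\]
Multiply by $i\bar\varpi\bar S$, integrate, and take real parts. Since $\Re(i\varpi)=-\sin\varphi$, $\Re(i\bar\varpi)=\sin\varphi$, and $-\lambda^2y^2+2\lambda sy\leq s^2$, we obtain $\lambda\Re(E/k)=\Re(i\bar\varpi E)\leq C$.
\end{proof}

\subsection{An exchange relation}

Let $M_+$ denote analytic continuation counterclockwise around $1$, and let $M_-$ denote continuation clockwise around~$-1$. Since $2\mu_\sigma$ is an integer, there are numbers $D_\sigma$ such that
\[
M_\sigma u=(-1)^{2\mu_\sigma+1}\left(u-D_\sigma\wk{u}{u_\sigma}u_\sigma\right)
\]
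for every solution~$u$.

\begin{proposition}
\label{prop:exchange}
We have
\begin{equation}
\label{eqn:exchange}
D_+D_-F_+F_-=4c^2e^{-2\pi im}(1+Y)^2.
\end{equation}
Each $D_\sigma$ is a polynomial in $c$ and $q$, and as $\lambda,|q|\to\infty$,
\begin{equation}
\label{eqn:D}
D_\sigma=-\frac{2\pi i\,(cq)^{2\mu_\sigma}}{\Gamma(1+2\mu_\sigma)^2}(1+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
The solution $M_\sigma\psi_-$ is obtained by continuing $\psi_-$ into the upper half plane across the slit that starts at~$\sigma$. Its Wronskian with $\psi_+$ can be computed at infinity in the direction $\arg(\varpi x)=\sigma\pi/2$, where both asymptotic formulas hold. The result is $\wk{\psi_+}{M_\sigma\psi_-}=-2ce^{i\pi\sigma s}$. Since $e^{i\pi(\sigma s+2\mu_\sigma)}=e^{-i\pi m}$, this says that
\[
D_\sigma\wk{\psi_+}{u_\sigma}\wk{\psi_-}{u_\sigma}=-2ce^{-i\pi m}(1+Y).
\]
The product of these two identities is~\eqref{eqn:exchange}.

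Write $\mu=\mu_\sigma$ and $t=1-\sigma x$. If $\mu=0$, then $D_\sigma=-2\pi i$. Otherwise there is a second solution $t^{1/2-\mu}(1+\cdots)+\gamma u_\sigma\log t$, and $D_\sigma=\pi i\gamma/\mu$. The Frobenius recursion shows that $\gamma$ is a polynomial in $c$ and~$q$. Passing to the variable $z=cqt$ divides $\gamma$ by $(cq)^{2\mu}$, and the equation tends to $u_{zz}=(-1/z+(\mu^2-\frac14)/z^2)u$. For the limiting equation the recursion gives $\gamma=-2\mu/((2\mu)!)^2$.
\end{proof}

\subsection{Elementary solutions}

\begin{lemma}
\label{lem:elementary}
Suppose $s\geq0\geq m$ and $q_j\geq0$. Then $F_-$ vanishes at $q=\hat q_j(c)$, where $\hat q_j$ is an algebraic function, holomorphic at infinity, with
\[
\hat q_j(c)=q_j+\frac{s^2-q_j^2}{4c}+O(c^{-2}).
\]
\end{lemma}

\begin{proof}
Here $p=s-2\mu_+$, and $d=s-1+\mu_--\mu_+$ is an integer with $d\geq j$. Write~\eqref{eqn:normal} as $Lu=2cqu$, where
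\[
L=(x^2-1)\left(\partial_x^2-c^2-\sum_\sigma\frac{\mu_\sigma^2-\frac14}{(x-\sigma)^2}\right)+2csx.
\]
For $0\leq r\leq d$, let $h_r=e^{-cx}(1-x)^{1/2+\mu_++r}(1+x)^{1/2-\mu_-+d-r}$. The two exponents have sum $s$ and difference $q_r$, and differentiation gives
\[
Lh_r=\left(2cq_r+\tfrac12(s^2-q_r^2)\right)h_r-r(r+2\mu_+)h_{r-1}-(d-r)(d-r-2\mu_-)h_{r+1}.
\]
Thus $L/2c$ acts on the span of the $h_r$ by a matrix that is affine in $1/c$ and has the simple eigenvalues $q_r$ at $c=\infty$. Let $\hat q_j$ be its eigenvalue near~$q_j$. An eigenvector is a solution of~\eqref{eqn:normal} proportional to both $u_+$ and~$\psi_-$.
\end{proof}

\section{Asymptotics of Wronskians}
\label{sec:asymptotics}

The statements in this section concern arbitrary admissible sequences of parameters with $\lambda\to\infty$. They therefore hold uniformly in the indicated regimes, and we may pass to subsequences when proving them.

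\subsection{The sides of the quadrilateral}

We compute $\wk{\psi_\tau}{u_\sigma}$ on the ray $x=\sigma-\tau\bar\varpi y$, $y>0$. Put
\[
\mu=\mu_\sigma,\qquad\alpha=\tau(s-\sigma q),\qquad\beta=\tau(s+\sigma q),\qquad\delta=-2\sigma\tau\varpi.
\]
On this ray, \eqref{eqn:normal} becomes $v''=(f+g)v$ with
\[
f=\lambda^2+\frac{\lambda\alpha}{y}+\frac{\lambda\beta}{y+\delta},\qquad g=\frac{\mu^2-\frac14}{y^2}+\frac{\mu_{-\sigma}^2-\frac14}{(y+\delta)^2}.
\]
Let $v$ and $\chi$ be the solutions with $v\sim y^{1/2+\mu}$ at zero and $\chi\sim e^{-\lambda y}y^{-\tau s}$ at infinity, and put $J=(\chi v'-\chi'v)/2\lambda$. Then
\begin{equation}
\label{eqn:side}
\wk{\psi_\tau}{u_\sigma}=-2\tau c\,e^{\sigma\tau c}e^{i\theta(1/2+\mu)}J,
\end{equation}
where $\theta=\arg(1-\sigma x)$ equals $-\varphi$ if $\sigma=\tau$ and $\pi-\varphi$ if $\sigma=-\tau$. We write
\[
\Phi(y_0)=\lim_{y\to\infty}\left(\int_{y_0}^yf^{1/2}-\lambda y-\tau s\log y\right).
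\]

\begin{lemma}\mbox{}
\label{lem:sides}
\begin{enumerate}
\item If $q$ is bounded, then
\[
J=\Gamma(1+2\mu)(2\lambda)^{(\alpha-1)/2-\mu}\,\delta^{-\beta/2}\left(\frac1{\Gamma(\frac12+\mu+\frac\alpha2)}+o(1)\right).
\]
\item If $|q|\to\infty$ and $\sigma=-\tau$, then
\[
J=\Gamma(1+2\mu)(\lambda q)^{-\mu}(4\pi\lambda)^{-1/2}e^{\Phi(0)}(1+o(1)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=\lambda$ in the first case and $\rho=\lambda|q|$ in the second. Let $y_0=T/\rho$ with $T$ large and fixed. We claim that, for $y\geq y_0$,
\begin{equation}
\label{eqn:fbounds}
|\arg f|\leq\frac{3\pi}4,\qquad |f|\asymp\lambda^2+\frac{\lambda|q|}{y(1+y)},\qquad y|f'|+y^2|f''|\leq C|f|,\qquad|g|\leq\frac C{y^2}.
\end{equation}
In the first case this is clear, since $\delta$ is not real and $f=\lambda^2+O(\lambda/y)$.

In the second case, suppose first that $w\in\Sigma$. Write $1-w=t+r\bar\varpi^2$ with $0\leq t\leq1$ and $r\geq0$. On our ray,
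\[
V=1+\frac{(1-w)\varpi^2}{y(y+2\varpi)}=1+\frac{t\varpi}2\left(\frac1y-\frac1{y+2\varpi}\right)+\frac r{y(y+2\varpi)}.
\]
As $\Re\varpi\geq0$, we get $\Re V\geq3/4$, and hence $|V|\asymp1+|V-1|$. Moving $w$ by $O(1/\lambda)$ and including the odd term of~\eqref{eqn:V} changes $\lambda^2V$ by $O(\lambda/y)$. This is a relative change of $O(1/|q|+1/\lambda)$. The bounds~\eqref{eqn:fbounds} follow, in this case for all $y>0$.

By~\eqref{eqn:fbounds}, the integrand of $\mathcal{V}$ is $O(y^{-2}|f|^{-1/2})$, so $\mathcal{V}(y_0)=O(T^{-1/2})$ for large~$\lambda$. The solution in Theorem~\ref{thm:LG}, multiplied by $\lambda^{1/2}e^{\Phi(y_0)}$, is~$\chi$. Therefore
\begin{equation}
\label{eqn:matching}
J=\frac{e^{\Phi(y_0)}}{2\sqrt\lambda}\left[f^{-1/4}v'\,(1+O(T^{-1/2}))+f^{1/4}v\,(1+O(T^{-1/2}))\right]_{y=y_0}.
\end{equation}
After rescaling by $z=\rho y$, the coefficients of the equation converge along a subsequence. So does the Frobenius solution $\rho^{1/2+\mu}v(z/\rho)$, together with its derivative, locally uniformly for $z>0$.

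In the first case the limiting equation is $v_{zz}=(1+\alpha/z+(\mu^2-\frac14)/z^2)v$. The limiting solution is the Whittaker function
\[
2^{-1/2-\mu}M_{-\alpha/2,\mu}(2z)=2^{-1/2-\mu}(2z)^{\alpha/2}e^z\left(\frac{\Gamma(1+2\mu)}{\Gamma(\frac12+\mu+\frac\alpha2)}+o(1)\right)\qquad(z\to\infty),
\]
and its derivative has the same asymptotic form. Expanding $f^{1/2}$ gives
\[
\Phi(y_0)=-T-\frac\alpha2\log y_0-\frac\beta2\log\delta+O(1/T)+o(1).
\]
Substitute into~\eqref{eqn:matching}, let $\lambda\to\infty$, and then let $T\to\infty$. This proves part~1.

In the second case, $\alpha=q+\tau s$, and we may assume $q/|q|\to\zeta$ with $\Re\zeta\geq0$. The limiting equation is $v_{zz}=(\zeta/z+(\mu^2-\frac14)/z^2)v$. The limiting solution is
\[
\Gamma(1+2\mu)\zeta^{-\mu}\sqrt z\,I_{2\mu}(2\sqrt{\zeta z})\sim\Gamma(1+2\mu)\zeta^{-\mu}(4\pi)^{-1/2}(\zeta/z)^{-1/4}e^{2\sqrt{\zeta z}}.
\]
Since $\int_0^{y_0}f^{1/2}\to2\sqrt{\zeta T}$, part~2 follows from~\eqref{eqn:matching} in the same way.
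\end{proof}

\subsection{The diagonal}

\begin{lemma}
\label{lem:diagonal}
If $w\to0$, then $Y\to0$. If $w$ is bounded away from zero, then
\begin{equation}
\label{eqn:Y}
Y=e^{i\pi m}\exp\left(2cP_0(w)+O(1/\lambda)\right).
\end{equation}
\end{lemma}

\begin{proof}
On the line $x=\bar\varpi y$, the equation is $v''=(f+g)v$ with
\[
f=\lambda^2V+\frac{2\lambda\bar\varpi sx}{1-x^2},\qquad g=O((1+y^2)^{-1}).
\]
For $w\in\Sigma$, the numbers $1$, $w$, and $-x^2$ lie in the sector $0\leq\arg\leq\pi-2\varphi$. Hence $|\arg V|\leq\pi-2\varphi$ and $|V|\asymp(|w|+y^2)/(1+y^2)$.

Suppose $w$ is admissible and bounded away from zero. The displacement from $\Sigma$ and the odd term change $f$ by a relative $O(1/\lambda)$. The integrand of $\mathcal{V}$ is $O(\lambda^{-1}(1+y^2)^{-1})$. Apply Theorem~\ref{thm:LG} on both half lines and take the Wronskian at $y=0$. This gives
\[
\wk{\psi_+}{\psi_-}=-2c\exp\left(\lim_{y\to\infty}\int_{-y}^y(f^{1/2}-\lambda)+O(1/\lambda)\right).
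\]
The odd term contributes nothing to first order and $O(1/\lambda)$ to higher order. Up to this error, the exponent is $2c\int_0^{\bar\varpi\infty}(V^{1/2}-1)\,dx$. The last integral vanishes at $w=1$. For $w>0$, rotating the path to the imaginary axis shows that its derivative is
\[
-\frac i2\int_0^\infty\fr{dy}{\sqrt{(1+y^2)(w+y^2)}}=-\frac i2K(1-w).
\]
It therefore equals $P_0(w)$, which proves~\eqref{eqn:Y}.

Now let $w\to0$, and fix a small $y_0>0$. The same approximation applies on $|y|\geq y_0$. Since $P_0(0)=i$, the values of $\psi_\mp$ and $\psi_\mp'$ at $y=\pm y_0$ are bounded by $\exp(-\lambda\sin\varphi+C\lambda y_0^2+o(\lambda))$. On $|y|\leq y_0$ we have $|f+g|\leq C\lambda^2y_0^2$, so by Gronwall's inequality solutions grow across this interval by at most $\exp(C\lambda y_0^2+o(\lambda))$. Taking $y_0$ small shows that $Y\to0$.
\end{proof}

\subsection{Evaluation of the cross ratio}

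Define entire functions
\[
G_\pm(q)=\Gamma\left(\frac{1+2\mu_+\pm(s-q)}2\right)^{-1}\Gamma\left(\frac{1+2\mu_-\mp(s+q)}2\right)^{-1}.
\]
The zeros of $G_\pm$, with multiplicities, form the list~$Q_\pm$.

\begin{proposition}\mbox{}
\label{prop:crossratio}
\begin{enumerate}
\item We can write $F_\pm=Z_\pm g_\pm$, where $Z_\pm$ are entire functions of $q$ without zeros, $g_\pm\to G_\pm$ locally uniformly, and
\[
Z_+/Z_-=-e^{-i\pi\ell_0}e^{4c}(4k)^{-2q}.
\]
For bounded $q$, we have $Z_-=O(\lambda^Ce^{-2\Re c})$.
\item If $|q|\to\infty$, then $F_-\neq0$ and
\begin{equation}
\label{eqn:X}
X=(X_1+X_2)^2,\qquad X_1=-i\exp(2cP_1(w)+o(1)),\qquad X_2=YX_1.
\end{equation}
The error term is continuous in the parameters.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eqn:side} and Lemma~\ref{lem:sides}, part~1 holds with
\[
Z_+=Ze^{2c}e^{-i\varphi(1+\ell_0)}(4\lambda)^{-q}e^{i(\pi-\varphi)q},\qquad
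Z_-=Ze^{-2c}e^{i(\pi-\varphi)(1+\ell_0)}(4\lambda)^qe^{i\varphi q},
\]
where $Z=-4c^2(2\lambda)^{-1-\ell_0}\Gamma(1+2\mu_+)\Gamma(1+2\mu_-)$.

For part~2, let $\Phi_*$ be the sum of the values of $\Phi(0)$ on the two rays with $\sigma=-\tau$. Equations~\eqref{eqn:D} and~\eqref{eqn:side}, together with Lemma~\ref{lem:sides}, give
\[
D_+D_-F_-^2=-4c^2e^{2\pi i\ell_0}\exp(2\Phi_*-4c+o(1)).
\]
By the exchange relation~\eqref{eqn:exchange},
\[
X=-(1+Y)^2\exp(4c-2\Phi_*+o(1)).
\]
The two rays are interchanged by $x\mapsto-x$, so the odd term of~\eqref{eqn:V} cancels from $\Phi_*$ to first order. By~\eqref{eqn:fbounds}, its remaining contribution is $O(\int_0^\infty\lambda^2y^{-2}|f|^{-3/2}dy)=O(1/|q|+1/\lambda)$. Thus
\[
4c-2\Phi_*=4c\left(1-\int_1^{\bar\varpi\infty}(V^{1/2}-1)\,dx\right)+o(1).
\]
The expression in parentheses is holomorphic in the upper half plane, because $\Im x^2<0$ on the path. It equals $1$ at $w=1$. For $0<w<1$, rotating the path to the real axis and substituting $x=1/t$ shows that its derivative is $K(w)/2$. It therefore equals $P_1(w)$.
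\end{proof}

\section{Spheroidal eigenvalues at large complex frequency}
\label{sec:proofs}

\subsection{Branches of prolate and oblate type}

We first describe the eigenvalues for which $E/k$ or $q$ is bounded. The remaining task will be to show that every branch is of one of these kinds.

\begin{proposition}
\label{prop:prolate}
A branch on which $E/k$ is bounded has prolate type. Each index $n\geq0$ occurs exactly once, and the corresponding branch has a complete expansion in integer powers of $k$ beginning with
\[
A=(2n+1)k-\tfrac14(2n^2+2n+3)+m^2+s(s-1)+O(1/k).
\]
\end{proposition}

\begin{proof}
When $E/k$ is bounded, we have $w\to0$ and $Y\to0$. Since $P_1\sim\pi w/4$, equation~\eqref{eqn:X} becomes
\begin{equation}
\label{eqn:bottom}
X=\exp(i\pi(E/k-1)+o(1)).
\end{equation}
By Lemma~\ref{lem:range} and continuity, $E/k$ converges along the branch to a positive odd integer. Conversely, Hurwitz's theorem, \eqref{eqn:plucker}, and Lemma~\ref{lem:nonzero} show that for large $\lambda$ the disk $|E/k-(2n+1)|\leq1/2$ contains exactly one eigenvalue, which is simple and tends to the center. It therefore belongs to a single branch.

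The expansion follows by the usual harmonic approximation. In the variable $\xi=k^{1/2}x$, we have formally $k^{-1}H(c)=\sum_rk^{-r/2}H_r$, where $H_r$ has parity $(-1)^r$ and
\[
H_0=-\partial_\xi^2+\xi^2,\qquad H_1=2is\xi,\qquad H_2=\partial_\xi\xi^2\partial_\xi+m^2-s.
\]
Perturbation of the $n$th Hermite function gives a formal eigenvalue in integer powers of~$k$. Its constant term receives $s^2$ from $H_1$ and $m^2-s-\frac14(2n^2+2n+3)$ from~$H_2$. Truncating the series and cutting off near $x=\pm1$, we obtain for any $M$ a normalized function $S_M$ and a partial sum $A^{(M)}$ with $\|(H(c)-A^{(M)})S_M\|=O(\lambda^{-M})$.

Let $S$ be the normalized eigenfunction. Dividing~\eqref{eqn:energy} by $k$ and taking real parts gives $\int((1-x^2)|S'|^2+\lambda^2x^2|S|^2)\,dx=O(\lambda)$. Hence the functions $\lambda^{-1/4}S(\lambda^{-1/2}z)$ form a precompact family in $L^2(\mathbb{R})$. Each limit solves the limiting oscillator equation, so it is a nonzero multiple of the $n$th Hermite function of $(k/\lambda)^{1/2}z$. By rotation of the contour, the square of this function has nonzero integral. Thus $\int SS_M$ stays away from zero, and the identity
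\[
(A-A^{(M)})\int SS_M=\int S\,(H(c)-A^{(M)})S_M
\]
completes the proof.
\end{proof}

\begin{proposition}
\label{prop:oblate}
Let $\varphi<\pi/2$. Along any sequence of eigenvalues with bounded $q$, we have $Y\to-1$. A branch on which $q$ is bounded has oblate type, and the parameters of these branches form the list~$Q_+$.
\end{proposition}

\begin{proof}
For bounded $q$, equation~\eqref{eqn:Y} reads $Y=\exp(i\pi(m+q)+O(1/\lambda))$. In particular $Y\neq0$. Since $\Re c>0$, Proposition~\ref{prop:crossratio} gives $(F_+-F_-)/Z_+\to G_+$. By Hurwitz's theorem, the eigenvalues in a bounded region of the $q$-plane converge to the members of~$Q_+$, with the stated multiplicities.

At these eigenvalues $F_+=F_-$ is exponentially small. By~\eqref{eqn:exchange}, so is $1+Y$. Hence $q$ converges at the rate $O(1/\lambda)$.
\end{proof}

\subsection{Oblique rays}

In this subsection we assume $\varphi<\pi/2$ and fix a branch. Then $w$ and $Y$ are continuous functions of~$\lambda$, and we follow the point $Y$ on the Riemann sphere. Consider the disks
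\[
U_0=\{|1+Y|<\tfrac14\},\qquad U_1=\{|Y|<\tfrac14\},\qquad U_2=\{|Y|>4\}
\]
and the compact sets $C_r=\{r\leq|Y|\leq1/r,\ |1+Y|\geq r\}$. The disks have disjoint closures, and the complement of their union is $C_{1/4}$.

By Lemma~\ref{lem:diagonal}, formula~\eqref{eqn:Y} applies whenever $Y$ stays away from~$0$. By Proposition~\ref{prop:oblate}, formula~\eqref{eqn:X} applies whenever $Y$ stays away from~$-1$. In the latter case the condition $X=1$ becomes
\begin{equation}
\label{eqn:threeterm}
X_1=\pm\frac1{1+Y},\qquad X_2=\pm\frac Y{1+Y}.
\end{equation}

\begin{lemma}\mbox{}
\label{lem:ends}
\begin{enumerate}
\item On any interval of sufficiently large $\lambda$ on which $Y\in\overline{U}_j$, the oscillation of $cP_j(w)$ is at most an absolute constant.
\item Suppose $Y\in C_r$ for arbitrarily large $\lambda$. Then~\eqref{eqn:junction} has a solution $w_*\in\Sigma$, and $w=w_*+O_r(1/\lambda)$ whenever $Y\in C_r$.
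\end{enumerate}
\end{lemma}

\begin{proof}
Up to additive constants and errors $o(1)$, the functions $2cP_0$, $2cP_1$, and $2cP_2$ are continuous logarithms of $Y$, $X_1$, and~$X_2$. On $\overline{U}_0$, $\overline{U}_1$, and $\overline{U}_2$, respectively, these three numbers remain within $1/3$ of a fixed one of $\pm1$. This proves part~1.

If $Y\in C_r$, then $\log|X_1|$ and $\log|X_2|$ are bounded. Hence $\Re(\varpi P_j(w))=O_r(1/\lambda)$ for all~$j$. By Lemma~\ref{lem:periods}, the points $w$ are bounded and converge to~$w_*$. The same lemma shows that $(\Re(\varpi P_1),\Re(\varpi P_2))$ is a local diffeomorphism at~$w_*$, which gives the rate.
\end{proof}

\begin{proposition}
\label{prop:escape}
For all sufficiently large $\lambda$, the point $Y$ lies in one fixed disk~$U_j$.
\end{proposition}

\begin{proof}
Suppose not. Then $Y\in C_{1/4}$ for arbitrarily large $\lambda$, so $w_*$ exists. Put
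\[
a_j=\varpi P_j(w_*),\qquad b_j=P_j'(w_*).
\]
By Lemma~\ref{lem:periods}, the numbers $a_0,a_1,a_2$ are nonzero and imaginary, and $b_0,b_1,b_2$ are pairwise independent over~$\mathbb{R}$.

We first show that $Y$ eventually stays in some~$C_r$. Consider an excursion into $U_j$ during an interval $[\lambda',\lambda'']$, with $\lambda'$ large and $Y\in C_{1/4}$ at both endpoints. At the endpoints $cP_j(w)=\lambda a_j+O(1)$. Part~1 of Lemma~\ref{lem:ends} then gives $\lambda''-\lambda'=O(1)$, and so $P_j(w)=P_j(w_*)+O(1/\lambda)$ throughout the interval. Since $b_j\neq0$ and $w$ is continuous, $w=w_*+O(1/\lambda)$ throughout. Thus $\log|X_1|$ and $\log|X_2|$ are bounded independently of the excursion, as claimed.

It follows that, for $j=1,2$ and $\lambda\to\infty$,
\[
\log X_j=\text{constant}+2\lambda a_j+2c(w-w_*)b_j+o(1).
\]
We eliminate $w$ from these two equations. The number $\Delta=a_1b_2-a_2b_1$ is nonzero. Using~\eqref{eqn:threeterm}, regard
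\[
\omega=\frac{b_2\,d\log X_1-b_1\,d\log X_2}{2\Delta}
\]
as a rational 1-form on the $Y$-sphere. Its integral along our path from time $\lambda$ to time $\lambda+t$ is $t+o(1)$, uniformly in $t\geq0$.

The form $\omega$ has simple poles at $0$, $\infty$, and $-1$, and it has one simple zero. Its residues are $-b_1/2\Delta$, $b_2/2\Delta$, and $-b_0/2\Delta$. Each has nonzero real part, as one sees from
\[
\frac\Delta{b_1}=a_1\frac{b_2}{b_1}-a_2,\qquad\frac\Delta{b_2}=a_1-a_2\frac{b_1}{b_2},\qquad\frac\Delta{b_0}=a_1-a_0\frac{b_1}{b_0}.
\]
The integral of $\omega$ over a simple closed curve is zero or $\pm2\pi i$ times a residue. Consequently, there is no simple closed curve along which $\omega$ is positive.

A local primitive of $\omega$ is a local coordinate or the square of one. The paths $t\mapsto Y(\lambda+t)$ are therefore asymptotically equicontinuous. A subsequence converges to a path $\gamma:[0,\infty)\to C_r$ with $\gamma^*\omega=dt$. If $\gamma$ passes twice through the zero of $\omega$, it contains a simple closed curve along which $\omega$ is positive. Otherwise, it is eventually a trajectory of infinite length in the metric $|\omega|$ that stays in a compact set containing no pole. By the Poincar\'e--Bendixson theorem, its limit set contains a periodic trajectory or a loop through the zero. In every case we have a contradiction.
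\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\varphi<\pi/2$]
By Proposition~\ref{prop:escape} and Lemma~\ref{lem:ends}, some $cP_j(w)$ is bounded along the branch. Part~1 of Lemma~\ref{lem:periods} excludes $j=2$. If $j=1$, it gives $w\to0$, and then $cw$ is bounded because the zero of $P_1$ is simple. Thus $E/k$ is bounded. If $j=0$, it shows in the same way that $q$ is bounded. The theorem now follows from Propositions~\ref{prop:prolate} and~\ref{prop:oblate}.
\end{proof}

\subsection{The anomalous branches}

Finally, let $c=i\lambda$. Using the symmetries, assume $s\geq0\geq m$. Now $\Sigma=[0,\infty)$, and we work in the region $\dist(w,\Sigma)\leq(2s+2)/\lambda$, which contains all eigenvalues. In the $q$-plane this is the vertical strip $|\Re q|\leq s+1$, closed off near $\Im q=\lambda/2$.

For a large fixed $R$, divide the region into a \emph{low part} $\Im q\geq R$, a \emph{middle part} $|\Im q|\leq R$, and a \emph{high part} $\Im q\leq-R$. The names refer to the size of~$E$. We have $2cP_0(w)=\lambda\int_1^wK(1-t)\,dt$, and the integrand is positive for $t>0$. By Lemma~\ref{lem:diagonal}, we can choose $R$ and then $\lambda_1$ so that, for $\lambda\geq\lambda_1$,
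\[
|Y|\leq\tfrac14\ \text{ in the low part},\qquad|Y|\geq4\ \text{ in the high part}.
\]
We also arrange that the errors in~\eqref{eqn:Y} and~\eqref{eqn:X}, where we use them in these two parts, are at most $1/10$. We increase $\lambda_1$ below when necessary.

By Proposition~\ref{prop:crossratio}, the eigenvalues in the middle part are exactly the solutions of
\begin{equation}
\label{eqn:middle}
g_-(q)=-e^{-i\pi\ell_0}e^{4i\lambda}(4\lambda)^{-2q}g_+(q).
\end{equation}
The function $G_+$ has no zeros with $\Re q<1$. The zeros of $G_-$ with $\Re q>-1$ are simple, and they are the numbers $q_j>-1$, which lie in $\frac12\mathbb{Z}$. Thus~\eqref{eqn:middle} has no solutions with $\Re q\leq-1/4$. By Hurwitz's theorem, its solutions with $\Re q\geq1/4$ consist of one simple solution tending to each $q_j>0$. These form $N$ branches, which we examine first.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
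By Lemma~\ref{lem:elementary}, the function $g_-$ vanishes at $\hat q_j=q_j+O(1/\lambda)$. At the solution of~\eqref{eqn:middle} tending to $q_j$, we therefore have $g_-(q)=(G_-'(q_j)+o(1))(q-\hat q_j)$. It follows that $q-q_j=O(\lambda^{-1/2})$, and hence
\[
q-\hat q_j=-e^{-i\pi\ell_0}e^{4i\lambda}(4\lambda)^{-2q_j}\,\frac{G_+(q_j)}{G_-'(q_j)}\,(1+o(1)).
\]
From the definition of $G_\pm$,
\[
G_+(q_j)=\frac1{(j+2\mu_+)!\,(j+\ell_0-s)!},\qquad G_-'(q_j)=\frac{(-1)^jj!}{2\,(d-j)!}.
\]
Put $\widehat{A}_j=-c^2+2c\hat q_j-s-\frac12(1+s^2-m^2)$. Then $A-\widehat{A}_j=2i\lambda(q-\hat q_j)$, which is the stated formula.
\end{proof}

Since $q_j\geq1/2$, these $N$ branches have oblate type. We call all other eigenvalues \emph{ordinary}, and we attach to each of them a conserved integer.

\begin{lemma}
\label{lem:index}
For $\lambda\geq\lambda_1$, the ordinary eigenvalues lie in a set on which $X$ has a continuous logarithm. It can be normalized so that
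\begin{equation}
\label{eqn:logX}
\log X=
\begin{cases}
4cP_1(w)+O(1) & \text{in the low part},\\
4c+O(\log\lambda) & \text{in the middle part},\\
4cP_2(w)+O(\log\lambda) & \text{in the high part},
\end{cases}
\end{equation}
and so that it equals the exponent in~\eqref{eqn:bottom} when $E/k$ is bounded.
\end{lemma}

\begin{proof}
Narrow the middle part to $|\Re q|\leq1/4$. The resulting set $\Omega$ of pairs $(\lambda,q)$ contains all ordinary eigenvalues. It is contractible, since it retracts onto the convex set where $\Re q=0$. If no $q_j$ is zero, then $X$ is finite and nonzero on $\Omega$, and so it has a logarithm.

If $q_j=0$ for some $j$, then $(q-\hat q_j)X$ is finite and nonzero on $\Omega$. Hence $X$ has a logarithm off the slit $q=\hat q_j-t$, $t\geq0$. On the slit, since $\hat q_j=O(1/\lambda)$,
\[
C|X|\geq(4\lambda)^{2t}/t\geq\log\lambda.
\]
So the slit contains no eigenvalue.

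In the low part, choose the logarithm $4cP_1-i\pi+2\Log(1+Y)+2\eta$, where $\eta$ is the error in~\eqref{eqn:X}. At $q=\pm iR$, both $cP_1$ and $cP_2$ equal $c+O(\log\lambda)$. By Proposition~\ref{prop:crossratio}, $\log X$ varies by $O(\log\lambda)$ across the middle part. Here, if there is a slit, we discard the disk $|q-\hat q_j|<1/\lambda$, which contains no eigenvalue either. In the high part $X=X_2^2(1+1/Y)^2$. Hence, for fixed $\lambda$, the function $\log X-4cP_2$ stays within distance $1$ of a constant there, and evaluation at $q=-iR$ shows that this constant is $O(\log\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\varphi=\pi/2$]
Along an ordinary branch $X=1$, so $n=(\log X)/2\pi i$ is an integer independent of $\lambda\geq\lambda_1$. By~\eqref{eqn:logX} and the lower bound for $|P_2|$, we have $|\log X|\geq\lambda/C$ in the middle and high parts when $\lambda$ is large. The branch thus ends up in the low part, with $cP_1(w)$ bounded. As before, $E/k$ is then bounded. By Proposition~\ref{prop:prolate} and~\eqref{eqn:bottom}, the branch has prolate type with index~$n$, and each index occurs once.

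The remaining branches have the parameters $q_j>0$. These are the positive members of~$Q_-$, and under our normalization $Q_+$ has no negative members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We have shown that there are $N$ anomalous branches, and $N>0$ exactly when $p>1$. A multiple ordinary eigenvalue with $\lambda\geq\lambda_1$ would give two branches with the same index. Hence all eigenvalues are simple for $\lambda\geq\lambda_1$.

Let $n(\ell)$ be the index of an ordinary branch $A_\ell$. We compute it at $\lambda=\lambda_1$. By~\eqref{eqn:largel}, for large $\ell$ the eigenvalue lies in the high part, and $\lambda_1\sqrt w=\ell+\frac12+o(1)$. Since $P_2(w)=\frac\pi2\sqrt w+o(1)$ as $w\to\infty$, we obtain
\[
4cP_2(w)=2\pi i\left(\ell+\tfrac12\right)+o(1).
\]
In the high part, $\log X-4cP_2$ stays within distance $1$ of a constant. Therefore $n(\ell+1)-n(\ell)=1$ for large~$\ell$, so that $n(\ell)=\ell-\ell_0-N'$ for some integer~$N'$. Finally, $\ell\mapsto n(\ell)$ is a bijection from $\{\ell_0,\ell_0+1,\dots\}$ with $N$ elements removed onto $\mathbb{Z}_{\geq0}$. This forces $N'=N$.
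\end{proof}

\begin{thebibliography}{99}

\bibitem{Allegretti} Allegretti, D.G.L. Voros symbols as cluster coordinates. \emph{J. Topol.} \textbf{12} (2019).

\bibitem{BOGK} Barrowes, B.E., O'Neill, K., Grzegorczyk, T.M., and Kong, J.A. On the asymptotic expansion of the spheroidal wave function and its eigenvalues for complex size parameter. \emph{Stud. Appl. Math.} \textbf{113} (2004).

\bibitem{BCC} Berti, E., Cardoso, V., and Casals, M. Eigenvalues and eigenfunctions of spin-weighted spheroidal harmonics in four and higher dimensions. \emph{Phys. Rev. D} \textbf{73} (2006). arXiv:gr-qc/0511111.

\bibitem{BIPT} Bonelli, G., Iossa, C., Panea Lichtig, D., and Tanzini, A. Irregular Liouville correlators and connection formulae for Heun functions. \emph{Comm. Math. Phys.} \textbf{397} (2023).

\bibitem{BRW} Breuer, R.A., Ryan, M.P., and Waller, S. Some properties of spin-weighted spheroidal harmonics. \emph{Proc. Roy. Soc. London A} \textbf{358} (1977).

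\bibitem{CO} Casals, M. and Ottewill, A.C. High frequency asymptotics for the spin-weighted spheroidal equation. \emph{Phys. Rev. D} \textbf{71} (2005).

\bibitem{FG} Fock, V.V. and Goncharov, A.B. Moduli spaces of local systems and higher Teichm\"uller theory. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{103} (2006).

\bibitem{GMN} Gaiotto, D., Moore, G.W., and Neitzke, A. Wall-crossing, Hitchin systems, and the WKB approximation. \emph{Adv. Math.} \textbf{234} (2013).

\bibitem{Hod} Hod, S. Black-hole perturbation theory: The asymptotic spectrum of the prolate spin-weighted spheroidal harmonics (2013). arXiv:1304.4683.

\bibitem{HG} Hunter, C. and Guerrieri, B. The eigenvalues of the angular spheroidal wave equation. \emph{Stud. Appl. Math.} \textbf{66} (1982).

\bibitem{Kato} Kato, T. \emph{Perturbation Theory for Linear Operators}, second edition. Springer, 1976.

\bibitem{KN} Keshet, U. and Neitzke, A. Asymptotic spectroscopy of rotating black holes (2007). arXiv:0709.1532.

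\bibitem{Oguchi} Oguchi, T. Eigenvalues of spheroidal wave functions and their branch points for complex values of propagation constants. \emph{Radio Sci.} \textbf{5} (1970).

\bibitem{Olver} Olver, F.W.J. \emph{Asymptotics and Special Functions}. Academic Press, 1974.

\bibitem{Slepian} Slepian, D. Some asymptotic expansions for prolate spheroidal wave functions. \emph{J. Math. and Phys.} \textbf{44} (1965).

\bibitem{Teukolsky} Teukolsky, S.A. Perturbations of a rotating black hole. I. \emph{Astrophys. J.} \textbf{185} (1973).

\bibitem{VC} Vickers, D.J. and Cook, G.B. Understanding solutions of the angular Teukolsky equation in the prolate asymptotic limit (2022). arXiv:2208.06259.

\end{thebibliography}

\end{document}
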